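\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The Hubbard model on a complete graph: the full spectrum and the ground state for every filling and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We obtain all the energy levels of the Hubbard model on a complete graph, with their degeneracies, for any size, filling and coupling. They are roots of explicit polynomials of degree at most six. We identify the lowest level of each total spin for both signs of the interaction, and in particular prove Salerno's conjecture on the ground state.
\end{abstract}
\vskip 1cm
\noindent PACS: 71.10.Fd, 03.65.Fd, 75.10.Lp
\newpage

Few models of interacting electrons can be diagonalized completely at finite size and finite coupling. A natural candidate is the Hubbard model with equal hopping between all pairs of $f$ sites. Its thermodynamic limit was solved by van Dongen and Vollhardt \cite{dv}, and some exact eigenstates were found in \cite{long}. At $U=\infty$ the ground states are known \cite{verges}, and so is the whole spectrum, also with an exchange term, through a dynamical supersymmetry \cite{kirson} or through the permutation group $S_f$ \cite{binz}. For finite $U>0$, hopping $t>0$ and $N>f$ electrons, the ground states minimize the kinetic and the potential energy separately, and at $N=f+1$ they are flat-band ferromagnets \cite{mielke,sal2,wang}. For $N\le f$ the two energies compete. Salerno \cite{sal} block diagonalized this problem with Young tableaux and inferred from small clusters a conjecture on the symmetry and spin of the ground state. Assuming it, he obtained the ground state energy at half filling for even $f$, and for $N=2,3$. To our knowledge the conjecture has not been proved, and the full spectrum at finite $U$ has not been found.

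In this paper we compute the characteristic polynomial of every block (Theorem 1). We then determine the lowest level for every $N$ and every total spin $S$, for repulsive and attractive coupling (Theorem 2). This proves the conjecture, makes the half-filling result of \cite{sal} unconditional, and extends it to all $f$, $N$ and $S$. The reduction by $S_f$ is that of \cite{sal}. What makes the blocks computable is that the interaction takes at most three values in each of them, and that the square of the suitably shifted hopping operator commutes with the pseudospin.

\noindent We consider, for $f\ge2$, the Hamiltonian
\begin{equation}
H=-t\sum_{\sigma}\sum_{i\ne j}c^\dagger_{i\sigma}c_{j\sigma}+UD,
\qquad D=\sum_{i=1}^f n_{i\uparrow}n_{i\downarrow}.
\end{equation}
The particle-hole transformation reverses $t$ and sends $N$ to $2f-N$, up to a shift of the energy. Since all fillings will be treated, we set $t=1$. We write
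\[
\mu=f-N,\qquad b=2S+1,\qquad u=U/2,\qquad L=N-2D,
\]
so that $L$ counts the singly occupied sites. With $C_\sigma=\sum_ic_{i\sigma}$ we have
\begin{equation}
H=-\mu-K+UD,\qquad K=\sum_\sigma C^\dagger_\sigma C_\sigma-f .
\end{equation}
The operator $K$ equals $-f$, $0$ or $f$ when the uniform orbital holds $0$, $1$ or $2$ electrons. Hence $\Pi=K^2/f^2$ is a projector, and
\begin{equation}
K(K+f)=2(C_\uparrow C_\downarrow)^\dagger C_\uparrow C_\downarrow,
\qquad
G(x)\equiv(x+K)^{-1}=\frac{\Delta-xK+K^2}{x\Delta},
\label{res}
\end{equation}
where $\Delta=x^2-f^2$.

Besides the spin we use the pseudospin \cite{yang} without staggering, generated by $\eta^-=\sum_ic_{i\downarrow}c_{i\uparrow}$, its adjoint, and $\eta_z=-\mu/2$. It commutes with the spin, with $L$ and with $S_f$, but not with $H$. We denote by $[a,b]$ a multiplet of pseudospin dimension $a$ and spin dimension $b$. It has states at $\mu=a-1,a-3,\dots,1-a$. Symbols with a nonpositive entry stand for zero.

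The form of $\eta^-$ is the same in every real orthonormal basis of orbitals. Spin and pseudospin are therefore sums of a part acting on the uniform orbital and a part acting on the other $f-1$ orbitals. The four states of the uniform orbital form ${\cal F}_0=[2,1]\oplus[1,2]$, and $K$ is $2f$ times the $z$ component of their pseudospin. The projector $\Pi$ selects $[2,1]$, so it commutes with the total spin and pseudospin.

Let ${\cal M}_\lambda$ be the multiplicity space, in Fock space, of the irreducible representation of $S_f$ with Young diagram $\lambda$. We write $\lambda_i$ for the lengths of the rows and $\lambda_i'$ for those of the columns. Permutations leave the uniform orbital fixed, so
\begin{equation}
{\cal M}_\lambda={\cal F}_0\otimes{\cal W}_\lambda ,
\label{fact}
\end{equation}
with $K$ acting on the first factor. A \emph{block} is the subspace of ${\cal M}_\lambda$ with given $N$, given $S$ and $S_z=S$, where $2S\equiv N$ mod $2$. Each eigenvalue of a block accounts for $(2S+1)\dim\lambda$ states.

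The content of ${\cal M}_\lambda$ follows from two theorems of Berele and Regev \cite{br}. Give weights $y_1,y_2$ to empty and doubly occupied sites, and $z_1,z_2$ to sites with one up or one down electron. First, the character of ${\cal M}_\lambda$ is, in terms of Schur functions,
\begin{equation}
\sum_{\kappa\subset\lambda}s_{\lambda/\kappa}(y_1,y_2)\,s_{\kappa'}(z_1,z_2),
\label{char}
\end{equation}
and it is nonzero exactly when $\lambda_3\le2$. (This is the generating function of the filled tableaux of \cite{sal}.) Second, if $\lambda_2\ge2\ge\lambda_3$, it equals
\begin{equation}
s_{(\lambda_1-2,\lambda_2-2)}(y_1,y_2)\;s_{(\lambda'_1-2,\lambda'_2-2)}(z_1,z_2)\prod_{i,j=1}^2(y_i+z_j).
\label{prod}
\end{equation}
We call such diagrams \emph{thick}. The other diagrams that occur are hooks. Since $L$ is the degree in $z$, we obtain the following two rules.

\vskip .1cm
\noindent i) For a thick diagram put
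\[
\alpha=\lambda_1-\lambda_2+1,\quad \beta=\lambda_1'-\lambda_2'+1,\quad
\ell=\lambda_1'+\lambda_2'-2,\quad J=(\ell-L)/2 .
\]
Then $f=\alpha+\beta+2(\lambda_2+\lambda_2'-3)\ge\alpha+\beta+2$. Expanding the product in (\ref{prod}), we find that ${\cal M}_\lambda$ consists of
\[
\begin{array}{ll}
{[\alpha,\beta]}&\text{at each of } J=\pm1,\\
{[\alpha+\delta,\beta+\epsilon]},\quad \delta,\epsilon=\pm1,&\text{at each of } J=\pm\frac12,\\
{[\alpha,\beta]\otimes([3,1]\oplus[1,3])}&\text{at } J=0 .
\end{array}
\]
The sum is ${\cal F}_0\otimes{\cal F}_0\otimes[\alpha,\beta]$. Dividing characters in (\ref{fact}) gives
\[
{\cal W}_\lambda=[\alpha+1,\beta]\oplus[\alpha-1,\beta]\oplus[\alpha,\beta+1]\oplus[\alpha,\beta-1].
\]

\noindent ii) For a hook $\{h,1^k\}$, with $h+k=f$, every nonempty $\kappa$ in (\ref{char}) is a hook, and $\lambda/\kappa$ is a row together with a separate column. Thus ${\cal M}_\lambda$ consists of
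\[
\begin{array}{ll}
{[h-1,k+1]}&\text{at } L=k+2,\\
{[h,k+2]\oplus([2,1]\otimes[h-1,k])}&\text{at } L=k+1,\\
{[h-1,k-1]\oplus([2,1]\otimes[h,k+1])}&\text{at } L=k,\\
{[h,k]}&\text{at } L=k-1,
\end{array}
\]
except that for $k=0$ only $[h+1,1]$ occurs at $L=0$. In all cases
\[
{\cal W}_\lambda=[h,k+1]\oplus[h-1,k].
\]
For hooks we let $\ell$ be whichever of $k$, $k+1$ has the parity of $N$, and again put $J=(\ell-L)/2$.
\vskip .1cm

The matrix elements we need all come from the states with extreme $L$.

\vskip .1cm
\noindent{\it Lemma}: Let $v$ be a unit vector with definite $\mu$ and $S_z$ in a multiplet $[\alpha,\beta]$ at the largest value of $L$ in ${\cal M}_\lambda$, where $\lambda$ is thick or a hook. Put $g=(f^2+\alpha^2-\beta^2)/2$ and $\nu=\mu+1$. Then
\begin{gather}
\|C_\downarrow v\|^2=\tfrac12(f+\mu)-S_z,\qquad
\|C_\uparrow C_\downarrow v\|^2=\tfrac12(g+f\nu),\label{norms}\\
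\langle v|K|v\rangle=\mu,\qquad \langle v|K^2|v\rangle=g+f .\label{mv}
\end{gather}
If $w$ is such a vector at the smallest value of $L$, then
\begin{equation}
\langle w|K|w\rangle=-\mu,\qquad \langle w|K^2|w\rangle=g-f .\label{mw}
\end{equation}

\noindent{\it Proof}: Split $C_\sigma=A_\sigma+B_\sigma$, with $A_\sigma=\sum_ic_{i\sigma}(1-n_{i,-\sigma})$ and $B_\sigma=\sum_ic_{i\sigma}n_{i,-\sigma}$. These are odd generators of the superalgebra $u(2|2)$ of \cite{eks}. A one-site calculation gives
\begin{gather*}
\{A_\sigma,A_\sigma^\dagger\}=f-N_{-\sigma},\qquad
\{B_\sigma,B_\sigma^\dagger\}=N_{-\sigma},\\
\{A_\uparrow^\dagger,A_\downarrow\}=-\{B_\uparrow^\dagger,B_\downarrow\}=S^+,\qquad
\{B_\uparrow,A_\downarrow\}=-\{A_\uparrow,B_\downarrow\}=\eta^- .
\end{gather*}
The operators $A^\dagger_\sigma$ and $B_\sigma$ commute with $S_f$ and raise $L$, so they annihilate $v$. Hence $\|C_\sigma v\|^2=f-N_{-\sigma}$, which gives the first equations of (\ref{norms}) and (\ref{mv}). Next,
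\[
C_\uparrow C_\downarrow v=A_\uparrow A_\downarrow v+\eta^-v .
\]
The two terms have different $L$ and are orthogonal, and $\|\eta^-v\|^2=(\alpha^2-\nu^2)/4$. Since $C_\uparrow C_\downarrow$ is a spin scalar, we may compute the norm assuming $S^+v=0$. Then $A_\uparrow^\dagger A_\downarrow v=0$, so
\[
\|A_\uparrow A_\downarrow v\|^2=(f-N_\downarrow+1)(f-N_\uparrow)=\tfrac14[(f+\nu)^2-\beta^2].
\]
This completes (\ref{norms}), and (\ref{mv}) follows from (\ref{res}).

Likewise $A_\sigma$ and $B^\dagger_\sigma$ annihilate $w$. Thus $\|C_\sigma w\|^2=N_{-\sigma}$ and $C_\uparrow C_\downarrow w=B_\uparrow B_\downarrow w-\eta^-w$. For $S^+w=0$ we get $\|B_\uparrow B_\downarrow w\|^2=(N_\downarrow-1)N_\uparrow=[(f-\nu)^2-\beta^2]/4$. Therefore $\|C_\uparrow C_\downarrow w\|^2=(g-f\nu)/2$, and (\ref{mw}) follows. $\Box$
\vskip .1cm

To state the spectrum we introduce the polynomials
\begin{align}
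Q_\pm(x)&=x(x^2-f^2)+U(f-\mu x)\pm U(x^2-fb),\\
P_6(x)&=Q_+(x)Q_-(x)+U^2[(f-b)^2-\alpha^2]\,x^2,\label{p6}\\
P_4(x)&=(x^2-u^2-\mu u)^2-(fx+\epsilon\beta u)^2+(\alpha^2-\mu^2)u^2 .\label{p4}
\end{align}
Let $\rho=x$ if $b=1$, and $\rho=1$ otherwise. Let $\tau_a$ contain a factor $x+f$ if $\mu=a-1$ and a factor $x-f$ if $\mu=1-a$, with $\tau_a=1$ if neither holds.

\vskip .1cm
\noindent{\it Theorem 1}: For every $f\ge2$ and real $U$, the nonempty blocks are those listed below, where $b\ge1$ and $\epsilon=\pm1$. The energies in a block are
\begin{equation}
E=N-f+u(N-\ell)+x,
\end{equation}
where $x$ runs over the roots of its polynomial, counted with multiplicity. Each root accounts for $(2S+1)\dim\lambda$ states.
\[
\begin{array}{r|l|l|l|l}
&\lambda&b&\mu&\text{polynomial}\\ \hline
1&\text{thick}&\beta&|\mu|\le\alpha-1&P_6/(\rho\,\tau_\alpha)\\
2&&\beta&\mu=\pm(\alpha+1)&x\mp f\\
3&&\beta+\epsilon&|\mu|\le\alpha-2&P_4\\
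4&&\beta+\epsilon&\mu=\pm\alpha&x^2-u^2\mp[fx+u(\alpha+\epsilon\beta)]\\
5&&\beta+2\epsilon&|\mu|\le\alpha-1&x\\ \hline
6&\{h,1^k\}&k+1&|\mu|\le h-2&Q_+/\rho\\
7&&k+1&\mu=\pm h&x\mp f\\
8&&k&|\mu|\le h-1&Q_-/\tau_h\\
9&&k+2&|\mu|\le h-1&x\\
10&&k-1&|\mu|\le h-2&x
\end{array}
\]

\noindent{\it Proof}: The list of blocks is read from rules i) and ii). In each we must compute $\det(x+K-UJ)$. The spectrum of $K$ follows from (\ref{fact}). A multiplet $[a,b]$ of ${\cal W}_\lambda$ gives one state with $K=\pm f$ if $|\mu\pm1|\le a-1$. A multiplet $[a,b+1]$ or $[a,b-1]$ gives one state with $K=0$ if $|\mu|\le a-1$. This settles rows 2, 5, 7, 9 and 10, which have a single state, with $J=0$.

In row 1 the same count gives $\det(x+K)=(x\Delta)^2/(\rho\tau_\alpha)$. Here $J=|w\rangle\langle w|-|v\rangle\langle v|$, with $v,w$ as in the Lemma, so
\begin{equation}
\frac{\det(x+K-UJ)}{\det(x+K)}=(1+UG_{vv})(1-UG_{ww})+U^2|G_{vw}|^2 .
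\label{rank2}
\end{equation}
We have $\langle v|K|w\rangle=0$, because $K$ changes $L$ by at most two. The number $\gamma=|\langle v|K^2|w\rangle|$ does not depend on $\mu$, because $K^2$ commutes with the pseudospin. At $\mu=\alpha-1$ the eigenvalue $f$ of $K$ is simple, so $K(K+f)$ has rank one in the block. Its $2\times2$ matrix on $v,w$ is then singular, and (\ref{mv}), (\ref{mw}) give
\[
\gamma^2=(g+f\alpha)(g-f\alpha).
\]
By (\ref{res}), the right side of (\ref{rank2}) multiplied by $(x\Delta)^2$ is
\[
[x\Delta+U(f-\mu x)]^2-U^2[(\Delta+g)^2-\gamma^2].
\]
This is $P_6$, since $(\Delta+g)^2-\gamma^2=(x^2-f\beta)^2-[(f-\beta)^2-\alpha^2]x^2$.

In row 6 we have $J=-|v\rangle\langle v|$ and $\det(x+K)=x\Delta/\rho$. In row 8 we have $J=|w\rangle\langle w|$ and $\det(x+K)=x\Delta/\tau_h$. In both rows the extreme multiplet is $[f-b,b]$, so $g=f(f-b)$. The Lemma gives $x\Delta(1+UG_{vv})=Q_+$ and $x\Delta(1-UG_{ww})=Q_-$, as required.

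For rows 3 and 4, note that each nonzero multiplet $[\alpha+\delta,\beta+\epsilon]$ occurs twice in ${\cal M}_\lambda$. The two copies can be chosen to have $J=\pm\frac12$ or, by (\ref{fact}), to have $\Pi=0,1$. Let $p_{\delta\epsilon}$ be the mean value of $\Pi$ in the copy with $J=-\frac12$. We determine it from $C_\downarrow v$, which has $J=-\frac12$.

The operator $C_\downarrow$ is a component of a tensor operator of type $[2,2]$. With $m=2S_z+1$, the squared Clebsch--Gordan coefficients for its action on $v$ are $(\alpha+\delta\nu)/2\alpha$ and $(\beta+\epsilon m)/2\beta$. Moreover $C_\uparrow^\dagger C_\uparrow=f(1-\Pi)$ on the range of $C_\downarrow$. The Wigner--Eckart theorem therefore turns (\ref{norms}) into
\begin{align*}
\sum_{\delta,\epsilon}(\alpha+\delta\nu)(\beta+\epsilon m)\,r_{\delta\epsilon}&=\tfrac12(f+\nu-m),\\
f\sum_{\delta,\epsilon}(\alpha+\delta\nu)(\beta+\epsilon m)\,r_{\delta\epsilon}(1-p_{\delta\epsilon})&=\tfrac12(g+f\nu),
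\end{align*}
with $r_{\delta\epsilon}$ independent of $\nu$ and $m$. Both sides have degree at most one in each of $\nu$ and $m$. The values $\nu=\alpha$ and $m=\beta$ are attained. If $\delta=-1$ occurs, then $\alpha\ge2$ and $\nu$ takes at least two values, so the identities extend to $\nu=-\alpha$. The same holds for $\epsilon=-1$ and $m=-\beta$. We may thus put $\nu=\delta\alpha$, $m=\epsilon\beta$, which isolates one term. The right sides become $(f+\delta\alpha-\epsilon\beta)/2>0$ and $[(f+\delta\alpha)^2-\beta^2]/4$. Their ratio gives
\[
1-p_{\delta\epsilon}=(f+\delta\alpha+\epsilon\beta)/2f .
\]

Let $\psi_\delta$ be the unit vector of the block with $\Pi=1$ and type $[\alpha+\delta,\beta+\epsilon]$. Then $\langle\psi_\delta|2J|\psi_\delta\rangle=1-2p_{\delta\epsilon}=(\delta\alpha+\epsilon\beta)/f$. Since $(2J)^2=1$ and $J$ does not mix the two values of $\delta$, the matrix of $(x-UJ)^{-1}$ between the $\psi_\delta$ is diagonal, with entries
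\[
\Gamma_\delta=\frac{fx+u(\delta\alpha+\epsilon\beta)}{f(x^2-u^2)} .
\]
The operator $K$ vanishes on the orthogonal complement of the $\psi_\delta$. These vectors couple the pseudospin $\frac12$ of ${\cal F}_0$ to $[\alpha,\beta+\epsilon]\subset{\cal W}_\lambda$, so $\langle\psi_\delta|K|\psi_\delta\rangle=-\delta f\mu/\alpha$. In row 3, $K$ has eigenvalues $\pm f$ on their span, and the determinant is
\[
(x^2-u^2)^2\Big[1-\frac{f\mu}{\alpha}(\Gamma_+-\Gamma_-)-f^2\Gamma_+\Gamma_-\Big]=P_4 .
\]
In row 4 only $\delta=1$ occurs, and the determinant is $(x^2-u^2)(1\mp f\Gamma_+)$. $\Box$
\vskip .1cm

We now turn to the lowest energy $E(N,S)$ at given $N$ and $S$, for $1\le N\le2f-1$. Let
\[
q=\tfrac12(f-|\mu|)-S
\]
be the distance of $S$ from its maximum. For $q=0$ the electrons are free, and $E(N,S)$ equals $N-f$ for $N\le f$ and $N-2f+U(N-f)$ for $N>f$.

\vskip .1cm
\noindent{\it Theorem 2}: Let $q\ge1$ and $U\ne0$. Among the blocks with given $N$ and $S$, the energy $E(N,S)$ occurs in exactly one, and is simple there. Its value and its diagram $\lambda$ are as follows.

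\noindent a) If $U>0$ and $N\le f$, then $\lambda=\{f-N+2,2^{q-1},1^{2S}\}$ and $E(N,S)=N-f+U+x_S$, where $x_S$ is the only root below $-f$ of
\begin{equation}
\begin{split}
P_5(x)={}&(x-f)\big[x^4-(f^2+2\mu U+U^2)x^2\\
&\qquad\qquad+2fUx+4S(S+1)U^2\big]-2\mu U^2x .
\end{split}
\label{p5}
\end{equation}

\noindent b) If $U>0$ and $N=f+1$, then $\lambda=\{2^q,1^{2S+1}\}$ and
\[
E(N,S)=1+\tfrac32U-\tfrac12f-\tfrac12\sqrt{f^2+U^2+2U(2S+1)} .
\]

\noindent c) If $U>0$ and $N\ge f+2$, then $\lambda=\{N-f,2^q,1^{2S}\}$ and $E(N,S)=N-2f+U(N-f)$.

\noindent d) If $U<0$ and $S=0$, then $\lambda=\{f\}$ and
\[
E(N,0)=N-f+u(N-1)-\sqrt{f^2+\mu U+u^2}.
\]

\noindent e) If $U<0$ and $S>0$, put $\alpha=|\mu+1|+1$. Then
\begin{equation}
\lambda=\{\tfrac12(f-2S+\alpha),\ \tfrac12(f-2S-\alpha)+1,\ 1^{2S-1}\}
\label{latt}
\end{equation}
and $E(N,S)=N-f+u(N-2S)+e$, where $e$ is the smallest real root of
\begin{equation}
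F_\alpha(e)=(e+U)Q_+(e)-u^2[(f-2S)^2-\alpha^2].
\label{fatt}
\end{equation}

\noindent Over all spins, the maximal one included, $E(N,S)$ increases strictly with $S$ if $U<0$, or if $U>0$ and $N\le f$. In the latter case the energies $E(N,S)$ with $S<N/2$ are the $\lfloor N/2\rfloor$ lowest distinct levels of $H$ with $N$ electrons. For $U>0$ and $N=f+1$, $E(N,S)$ decreases strictly with $S$.

\vskip .1cm
\noindent{\it Proof}: Let $I$ be the minimum of $UD$ at the given $N$ and $S$. We measure energies by $e=E+\mu-I$, the eigenvalue of $-K+UD-I$. Call a state \emph{minimal} if $UD=I$ on it. On vectors orthogonal to all minimal states, the mean value of $-K+UD-I$ is at least $|U|-f$. The min-max principle then gives the following fact.

\vskip .1cm
\noindent $(*)$ A block without minimal states has no eigenvalue $e<|U|-f$. A block with one minimal state has at most one, counted with multiplicity.
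\vskip .1cm

Take first $U>0$. Minimal states have no doubly occupied site if $\mu\ge0$, and no empty site if $\mu\le0$. In (\ref{char}) they correspond to $\kappa=\{2^q,1^{2S}\}$ and a single variable $y$. So a block has one minimal state if $\lambda/\kappa$ has no two boxes in the same column, and none otherwise. Thus $\lambda$ is obtained by adding at most one box under each column of $\kappa$, and the rest of the $|\mu|$ boxes to the first row. There are three possibilities, in which upper signs refer to $\mu>0$.

If no box is added under the columns, we get $\Lambda=\{|\mu|+2,2^{q-1},1^{2S}\}$. This is row 1 for $q\ge2$ and row 6 for $q=1$. The minimal state is $v$, in a multiplet $[|\mu|+1,b]$, and $e=x+U$.

If one box is added, under the first column ($\epsilon=-1$) or the second ($\epsilon=1$, $S>0$), we need $|\mu|\ge1$. We get row 4 with $e=x+u$, whose polynomial becomes
\begin{equation}
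R_\epsilon(e)=e(e-U)\mp[fe-u(f+1-|\mu|-\epsilon b)] .
\end{equation}
The case $q=1$, $\epsilon=-1$ belongs instead to row 8, with $e=x$. Its polynomial is still $R_-$, because
\begin{equation}
Q_-(x)=(x\pm f)R_-(x)\qquad\text{for }\mu=\pm(f-b-1).
\label{qr}
\end{equation}

If two boxes are added, we need $|\mu|\ge2$. We get row 2, with $e=\pm f$.

In case a) the roots of $R_\epsilon$ have positive sum and product, so the last two possibilities give $e>0$. In the block $\Lambda$ the state $v$ has mean energy $e=-\mu$ by (\ref{mv}). For $\mu=0$ it is not an eigenvector, since $g+f>0$. The lowest eigenvalue of this block is therefore negative. For $\alpha=\mu+1$, expanding (\ref{p6}) gives $P_6=(x+f)P_5$, and
\[
P_5(-f)=4Uf^3(\mu+1)+2U^2f(f^2-b^2+\mu+1)>0 .
\]
So $P_5$ has a root $x_S<-f$. The roots of $P_5$ below $-f$ are exactly those of the block. This is clear for $q\ge2$. For $q=1$ we have $P_6=Q_+Q_-$, and $Q_-$ has no root below $-f$ by (\ref{qr}) with the upper sign. By $(*)$, $x_S$ is unique and simple, and $e_S=x_S+U$ is the lowest eigenvalue of the block. We have shown that
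\begin{equation}
e_S<\min(0,U-f),
\label{thr}
\end{equation}
while every other level of spin $S$ is at or above this threshold. This proves a).

The levels with $S=N/2$ have $e\ge0$, so they too are at or above the threshold (\ref{thr}), which does not depend on $S$. Replacing $S$ by $S+1<N/2$ adds $8(S+1)U^2(x-f)$ to $P_5$. The new polynomial is negative at $x_S$ and positive at $-f$, so $x_{S+1}>x_S$. This proves both claims about the order of the levels for $N\le f$.

In case b), let $e_0$ be the lower root of $R_-(e)=e(e-U+f)-u(f+b)$. It gives the stated energy. It lies below the roots of $R_+=R_-+Ub$, and below $U-f$ because $R_-(U-f)<0$. Only the block $\Lambda$ remains to be excluded. Put $x=e_0-U<-f$. In that block
\[
-K+UD-I-e_0\ \ge\ -(x+K)-U|v\rangle\langle v| .
\]
As $-(x+K)>0$, the right side is positive definite if $1+UG_{vv}(x)>0$. Using $(x+U)(x+f)=u(f+b)$ and $g=(f^2+4-b^2)/2$, we find
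\begin{align*}
x\Delta(1+UG_{vv})&=u(f+b)(x-f)+U(g+f+x)\\
&<U[g-f(f+b)]=u[4-(f+b)^2]<0 .
\end{align*}
Since $x\Delta<0$, this proves b). The formula also gives the right value at $q=0$, and it decreases strictly with $S$.

In case c), row 2 attains the lower bound $e=-f$. No other block does. Indeed $R_\epsilon(-f)=u(f-1+|\mu|+\epsilon b)>0$, and in the block $\Lambda$ the bound would require $Kv=fv$, contrary to (\ref{mv}).

Take now $U<0$. Minimal states have $L=2S$, and $I=u(N-2S)$. By rules i) and ii), for $q\ge1$ they occur only in rows 6, 8 and 9, and in the thick diagrams with $\lambda_2'=2$ in row 1 or, with $\epsilon=1$, in rows 3, 4 and 5. Rows 3, 4, 5 and 9 then require $S>0$, and rows 5 and 9 give $e=0$.

Row 6 is always present, with $e=x$. Let $e_0$ be its lowest eigenvalue, and write
\[
Q_+(e)=e\,T(e)-Uf(b-1),\qquad T(e)=e^2+Ue-f^2-\mu U .
\]
Since $T(-U-f)=UN<0$, the lower root $e_T$ of $T$ is below $|U|-f$. For $S=0$ we have $e_0=e_T$. For $S>0$ we have $Q_+(0)=Q_+(e_T)>0$, so $e_0<\min(0,e_T)$. In both cases $e_0<|U|-f$ and $T(e_0)\ge0$. This excludes rows 5 and 9, and all blocks without minimal states.

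In rows 1 and 8 the only minimal state is $w$, and $x=e+U$. Put $x_0=e_0+U<-f$. The identity
\[
Q_-(e+U)=Q_+(e)+U[T(e)+2fb]
\]
shows that $Q_-(x_0)<0$. Also $Q_+(x_0)<0$, because $x_0<\min(0,e_0)$ lies below all roots of $Q_+$. Since $\alpha<f-b$, Eq.~(\ref{p6}) gives $P_6(x_0)>0$. Thus $Q_-$ and $P_6$ have the same sign at $x_0$ as at $-\infty$. By $(*)$ each has at most one root below $-f$, so neither has a root $x\le x_0$. Rows 1 and 8 are excluded, and d) is proved.

For $S>0$ we are left with rows 3, 4 and 6. Their diagrams are those of (\ref{latt}) with
\[
\max(1,|\mu|)\le\alpha\le f-2S,\qquad \alpha\equiv\mu \bmod 2,
\]
the largest $\alpha$ giving row 6. In rows 3 and 4 we have $\beta=2S$ and $x=e+u$, and (\ref{p4}) gives $P_4(e+u)=F_\alpha(e)$. The smallest real root of $F_{f-2S}$ is $e_0<0$. Lowering $\alpha$ subtracts a positive constant from $F_\alpha$, so it strictly lowers the smallest real root.

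Only $\alpha=|\mu|$, which is row 4, needs care. If $\mu=\alpha$, then $K\le0$ in the block, so $e\ge0$ and the block is excluded. If $\mu=-\alpha$, then $F_\alpha$ is the polynomial of the block times
\[
e(e+U)-fe-u(f+2S-\alpha).
\]
This factor is positive for $e\le0$, so the smallest root of $F_\alpha$ belongs to the block. The best value is therefore $\alpha=\mu+2$ for $\mu\ge0$ and $\alpha=-\mu$ for $\mu<0$, as stated. In each of these blocks $K\le0$ on a subspace of codimension one, so the negative eigenvalue is simple. This proves e).

Finally, for $U<0$ we have found $E(N,S)<-\mu+I+|U|-f$. The right side is a lower bound for $E(N,S+1)$, since the minimum of $UD$ at spin $S+1$ is $I+|U|$. $\Box$
\vskip .1cm

By part a) and the ordering of the levels, the repulsive ground state for $2\le N\le f$ has $S=0$ or $S=\frac12$, with symmetry $\{f-N+2,2,\dots,2\}$ or $\{f-N+2,2,\dots,2,1\}$ respectively. Together with the trivial case $N=1$, this is the conjecture of \cite{sal}. (The range is printed there as $f\le N$, but the diagrams and the discussion show that $N\le f$ is meant.) At half filling, (\ref{p5}) gives $E(f,S)=U+x$ for $S<f/2$, where $x$ is the smallest root of
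\begin{equation}
x^4-(f^2+U^2)x^2+2fUx+4S(S+1)U^2=0 .
\label{half}
\end{equation}
For $S=0$ this reduces to $x^3-(f^2+U^2)x+2fU=0$, the characteristic equation of Salerno's $3\times3$ block. For $S=\frac12$ it gives the ground state at odd $f$, and the higher spins give the lowest excitations.

Some features of the other cases were known. The saturated ground state at $N=f+1$ and the energy in c) are in \cite{mielke,sal2,wang}, and the diagrams in c) are those conjectured in \cite{sal2}. That the attractive ground state at even $N$ is a unique singlet is a case of Lieb's theorem \cite{lieb}. Part e) shows how differently odd $N$ behaves. The attractive ground state then has a diagram with two rows, of lengths $(N-1)/2$ and $f-(N-1)/2$, so one unpaired electron produces a large orbital degeneracy.

It was also asserted in \cite{sal} that a matrix of order at most four gives the ground state for every $N<f$. This holds for even $N$, but for odd $N$ with $5\le N<f$ the block has order five, and the degree cannot in general be lowered. For $f=6$, $N=5$, $U=1$ the ground state energy is the smallest root of
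\[
x^5-6x^4-39x^3+246x^2-71x-18 .
\]
The irreducible factors are $(x^2+3)(x^3+4x^2+3x+4)$ modulo $5$, and $(x+5)(x^4+3x^3+2x^2+5x+2)$ modulo $7$. No factorization over the rationals is compatible with both, so the Galois group is transitive. The first factorization shows that it contains an element whose cube is a transposition. It is therefore the full symmetric group on five letters, and this energy cannot be written in radicals.

\noindent We close by comparing with known cases. For $N=2$ and $N=3$, row 6 reproduces the energy and the $3\times3$ block given in \cite{sal}, at $t=1$. For large $U>0$, $N\le f$ and $S<N/2$, second order perturbation theory about $v$, with (\ref{mv}), gives
\[
E(N,S)=-2(f-N)-\frac{(2f-N)(N+2)-4S(S+1)}{2U}+O(U^{-2}).
\]
The first term is the spin-independent ground state energy at $U=\infty$ \cite{verges,binz}. At $N=f$ the second term is the spin-$S$ eigenvalue of the Heisenberg Hamiltonian $(4/U)\sum_{i<j}({\bf S}_i\cdot{\bf S}_j-\frac14)$, as it must be.

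\end{document}
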